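\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{example}[thm]{Example}
\newtheorem{remark}[thm]{Remark}

\newcommand{\pr}[1]{\mathbb{P}^{#1}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\UU}{\mathcal{U}}
\newcommand{\prf}{\noindent{\em Proof.} }
\newcommand{\prfend}{\hfill\rule{6pt}{6pt}\par\medskip}

\begin{document}

\title{Resolutions of ideals of general points in $\pr5$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $Z$ be a set of $s$ general points of $\pr n$, in characteristic $0$.
The Minimal Resolution Conjecture predicts the graded Betti numbers of
$I(Z)$. It is known to hold for all $s$ if $n\le4$, and to fail for some
$s$ if $n\ge6$ and $n\ne9$. In this paper we prove that it holds for all
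$s$ if $n=5$. We reduce the problem to an interpolation problem for a
trivial bundle on a hyperplane, give two criteria for that problem to have
maximal rank, and treat directly the few cases which the criteria miss.
\end{abstract}

\section{Introduction}\label{intro}

Let $S=K[x_0,\ldots,x_5]$ and $R=K[x_1,\ldots,x_5]$, where $K$ is an
algebraically closed field of characteristic $0$. Thus $S$ is the
coordinate ring of $\pr5$, and $R$ is that of the hyperplane $H$ on which
$x_0$ vanishes. We write $H=\mathbb P(V)$, so that $R_1=V^*$, and we put
$N_e=\dim R_e=\binom{e+4}4$. For a number $b$, let $b_+=\max\{b,0\}$.

The ideal of $s$ general points of $\pr n$ has a minimal free resolution
with at most two strands. Lorenzini's Minimal Resolution Conjecture
\cite{Lo} asserts that no two consecutive modules of this resolution have
a summand in common, in which case the Hilbert function determines the
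Betti numbers. The conjecture is true for all $s$ in $\pr2$
(\cite{GM}, \cite{GGR}), in $\pr3$ (\cite{BG}) and in $\pr4$ (\cite{W},
\cite{La1}). Hirschowitz and Simpson \cite{HS} proved it for every $n$
when $s$ is sufficiently large, with a bound far beyond the reach of
computation. On the other hand, Eisenbud and Popescu \cite{EP}, following
examples of Schreyer, showed that it fails for some $s$ whenever $n\ge6$
and $n\ne9$; see also \cite{EPSW}. This leaves two dimensions undecided,
$n=5$ and $n=9$.

In this paper, we settle the first of these.

\begin{thm}\label{mainthm}
Let $Z$ be a set of $s\ge6$ general points of $\pr5$. Define $d\ge2$ by
$\binom{d+4}5\le s<\binom{d+5}5$, and put
$$b_p=\binom5p\left(\frac{d(d+1)\cdots(d+5)}{120\,(d+p)}-s\right),
\qquad 0\le p\le5.$$
Then the minimal free resolution $0\to F_4\to\cdots\to F_0\to I(Z)\to0$ has
$$F_p=S(-d-p)^{(b_p)_+}\oplus S(-d-p-1)^{(-b_{p+1})_+}.$$
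That is, the Minimal Resolution Conjecture holds in $\pr5$.
\end{thm}

We use the formulation by vector bundles given in \cite{HS}. Say that a
space $T$ of sections of a bundle of rank $r$ {\em has interpolation} if,
for every $s$, the elements of $T$ vanishing at $s$ general points form a
space of dimension $(\dim T-rs)_+$. The conjecture for $\pr n$ is
equivalent to interpolation for $H^0(\Omega^p_{\pr n}(p+d))$ for all $p$
and all $d\ge2$. This is trivial for $p=0$ and $p=n$. We will need two
other known cases: the case $n=4$, with $p$ arbitrary (\cite{W},
\cite{La1}), and the case $p=n-1$, with $n$ arbitrary (\cite{TV},
\cite{La2}).

Section \ref{constr} contains our reduction to a hyperplane. The chain of
elementary transformations and the differential step used there are those
of the Horace method of \cite{HS}. The point is that we stop after at most
seven steps, and solve the resulting problem in every degree. Criteria for
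doing so are given in Section \ref{crit}. Most of the conditions are
absorbed exactly by orbits of a group of order $5$, much as in the sum
complexes of \cite{LMR}, and the rest are handled by a dimension count for
$2$-forms together with Gale duality. In Section \ref{appls} we apply the
criteria and prove Theorem \ref{mainthm}. Individual small cases can be
checked by machine (cf.\ \cite{BK}), but we do not rely on this.

One would like to treat $\pr9$ in the same way. The reduction and the use
of orbits make sense in any dimension. Our dimension count, however,
depends on the small number of ranks available to a $2$-form in five
variables, and an induction reaching $\pr9$ would have to pass around the
counterexamples in $\pr6$, $\pr7$ and $\pr8$. We leave that case open.

\section{The Construction}\label{constr}

Write $\Lambda^l=\bigwedge^lV^*$. Let $\iota_P$ denote contraction with a
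vector representing $P\in H$, and let $\iota$ denote contraction with the
Euler field of $V$. Put $G^l(m)=\Omega^l_H(l+m)$. This is the kernel of
$\iota$ on $\OO_H(m)\otimes\Lambda^l$, its fiber at $P$ is
$\ker\iota_P=\bigwedge^l(V/P)^*$, and
$$h^0(G^l(m))=\binom4l\gamma_l(m),\qquad
\gamma_l(m)=\frac{m(m+1)\cdots(m+4)}{24\,(m+l)}.$$
In particular, $h^0(G^2(m))$ is odd exactly when $m\equiv2\pmod4$. We begin
with two simple lemmas.

\begin{lem}\label{tracelem}
Let $m\ge2$, and let $W$ be a subspace of codimension $\sigma$ in the fiber
of $G^l(m)$ at $P$. Exclude the case where $l=2$, $\sigma=3$ and
$m\equiv2\pmod4$. Then the sections whose value at $P$ lies in $W$ form a
space of codimension $\sigma$ which has interpolation.
\end{lem}
\prf Let $g$ be the rank and write $h^0=gq+\rho$ with $0\le\rho<g$. By the
known case $n=4$, the point $P$ and $q-1$ general points impose independent
conditions, and $q+1$ general points kill all sections. Moreover, the
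sections vanishing at $q$ general points embed in the fiber at $P$ as a
subspace $W'$ of dimension $\rho$. So it suffices to show that a general
translate of $W'$ under $GL(V/P)$ meets $W$ properly. For this we may
degenerate $W$ and $W'$ to subspaces fixed by opposite Borel subgroups. The
subspaces of $\bigwedge^lK^4$ fixed by a Borel subgroup form a chain, except
that there are two of dimension $3$ if $l=2$. Hence the intersection is
proper unless $l=2$ and $\rho=\sigma=3$, which we have excluded. \prfend

\begin{lem}\label{indeplem}
Let $P_1,\ldots,P_a$ be independent generic points of $H$ over a field
$L\supset K$, and let $L'/L$ have transcendence degree at most $\delta$.
Then some $a-\delta$ of the points are independent generic points over
$L'$. If all permutations of the points extend to automorphisms over $L'$,
then any $a-\delta$ of them are.
\end{lem}
\prf The field $L'(P_1,\ldots,P_a)$ has transcendence degree at least
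$4a-\delta$ over $L'$. So $P_i$ fails to be generic over
$L'(P_1,\ldots,P_{i-1})$ for at most $\delta$ indices $i$, and we omit
these. The last claim follows by symmetry. \prfend

Now fix $p\in\{1,2,3\}$ and $d\ge2$, and let $r=\binom5p$. A section of
$\Omega^p_{\pr5}(p+m)$ is a form $\omega+dx_0\wedge\omega'$ killed by the
Euler field of $K^6$. It is determined by $\omega\in S_m\otimes\Lambda^p$,
and the only condition on $\omega$ is that $x_0$ divide $\iota\omega$. Using
this inclusion and multiplication by $x_0$ alternately, we get a chain of
bundles $E_0\supset E_1\supset\cdots$ of rank $r$, with
$$E_{2i}=\Omega^p_{\pr5}(p+d-i),\qquad
E_{2i+1}=\OO_{\pr5}(d-i-1)\otimes\Lambda^p,\qquad E_{j+2}=x_0E_j.$$
The quotients $G_j=E_{j-1}/E_j$ are
$$G_{2i+1}=G^p(d-i),\qquad G_{2i+2}=G^{p-1}(d-i).$$
Let $g_j$ be the rank of $G_j$. For $P\in H$ there is an exact sequence of
fibers
$$0\to G_{j+2}|_P\to E_j|_P\to G_{j+1}|_P\to0,$$
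and subspaces of $G_{j+2}|_P$ correspond to subspaces of $G_j|_P$.

A {\em mark} on $E_j$ is a pair $(P,W)$ with $P\in H$ and
$0\ne W\subsetneq E_j|_P$. A section {\em satisfies} the mark if its value
at $P$ lies in $W$. We call the mark {\em plain} if $W=G_{j+2}|_P$,
{\em heavy} if $W\subsetneq G_{j+2}|_P$, and {\em light} if
$W\supsetneq G_{j+2}|_P$. A {\em pattern} consists of plain marks, at most
one heavy mark and at most one light mark. Its {\em weight} $c$ is the sum
of the codimensions of its subspaces. A pattern is {\em good} if the
sections satisfying it form a space of codimension $c$ which has
interpolation. Our goal is to show that the empty pattern $\Pi_0$ on $E_0$
is good.

We construct a pattern $\Pi_j$ on $E_j$ from $\Pi_{j-1}$ as follows. Let $T$
be the space of sections of $G_j$ which vanish at the points of the plain
and heavy marks of $\Pi_{j-1}$, and satisfy the condition induced by its
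light mark. Write $\dim T=g_ja_j+\rho_j$ with $0\le\rho_j<g_j$.
\begin{itemize}
\item The plain marks of $\Pi_j$ are at $a_j$ new general points of $H$.
Let $T'\subset T$ be the space of sections vanishing at them.
\item If $\rho_j>0$, then $\Pi_j$ has a heavy mark $(P,W)$. Here $P$ is one
more general point, and $W$ corresponds to the space of values of $T'$ at
$P$.
\item If $\Pi_{j-1}$ has a heavy mark $(P',W')$, then $\Pi_j$ has a light
mark at $P'$, given by the preimage of $W'\subset G_{j+1}|_{P'}$.
\end{itemize}
To compute the numbers involved, put $s_j=h^0(G_j)+s_{j-2}$, where
$s_0=s_{-1}=0$. By induction, the first $j$ steps use $\lceil s_j/g_j\rceil$
points, and
\begin{equation}\label{numbers}
a_j=\lfloor s_j/g_j\rfloor-\lceil s_{j-1}/g_{j-1}\rceil,\qquad
\rho_j\equiv s_j\pmod{g_j}.
\end{equation}

\begin{lem}\label{horacelem}
Suppose that $j\le7$, that $d-\lfloor(j-1)/2\rfloor\ge2$, and that the
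numbers $a_1,\ldots,a_j$ given by (\ref{numbers}) are nonnegative. Then
$\Pi_j$ is defined, and its heavy subspace has dimension $\rho_j$. If
$\Pi_j$ is good, then $H^0(E_0)$ has interpolation.
\end{lem}
\prf The bundles $G^2(m)$ occur for at most four consecutive values of $m$.
If $G_j=G^2(m)$ and $\rho_{j-2}=3$, then $s_{j-2}$ is odd, so an earlier
value of $m$ was $2$ modulo $4$. Thus the case excluded in Lemma
\ref{tracelem} does not arise. Hence $T$ has the expected dimension and has
interpolation, so that $\dim T'=\dim W=\rho_j$.

It remains to show that $\Pi_{j-1}$ is good if $\Pi_j$ is. Let $A$ be the
space of sections of $E_{j-1}$ which satisfy $\Pi_{j-1}$ and vanish at the
$a_j$ new points. Then $A_0=A\cap H^0(E_j)$ is cut out by the plain and light
marks of $\Pi_j$, and $A/A_0$ embeds in $T'$. Since $A_0$ has the expected
dimension and $A$ has at least the expected dimension, we get $A/A_0=T'$,
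and $A$ has exactly the expected dimension. If $\rho_j=0$, we are done by
semicontinuity.

Otherwise write $A=A_0\oplus A_1$. Let $Y$ be any number of general points
of $\pr5$, and let $z_t=(t,P)$. For $\alpha_i\in A_i$, consider the
conditions that $\alpha_0+t\alpha_1$ vanish on $Y$ and that the local
section $\alpha_0+x_0\alpha_1$ of $E_j$ vanish at $z_t$. For $t\ne0$, the
solutions correspond to the elements of $A$ vanishing on $Y\cup\{z_t\}$.
The map $\alpha_1\mapsto(x_0\alpha_1)(P)$ is an isomorphism onto $W$, so for
$t=0$ they correspond to the sections satisfying $\Pi_j$ and vanishing on
$Y$. The two expected dimensions agree, and semicontinuity again applies.
Smaller numbers of points are covered by the case $Y=\emptyset$, where the
conditions are independent. \prfend

Note that the heavy subspace of $\Pi_j$ depends on the plain marks. Regard
each mark as a point of a Grassmann bundle over $H$, with all chosen points
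generic. We say that $\Pi_j$ is {\em free} if its marks are algebraically
independent over $K$. The construction commutes with $GL(V)$, so the marks
of a free pattern can be moved separately by $GL(V)$ and specialized
separately.

\begin{lem}\label{freelem}
The pattern $\Pi_j$ is free if $\rho_j=0$. It is also free if $\Pi_{j-1}$ is
free and $a_{j-1}\ge\rho_j(g_j-\rho_j)$.
\end{lem}
\prf The light mark is determined before the plain marks are chosen, which
gives the first claim. For the second, let $(P,W)$ be the new heavy mark.
The subspace $W$ depends symmetrically on the old plain points, the old
heavy point and the new plain points. Apply Lemma \ref{indeplem} to these
points, with $L=K(P)$ and $L'=L(W)$. Omitting the $a_{j-1}$ old plain
points, we find that the others are independent generic points over $L'$.
Finally, the old heavy subspace is not used in defining $W$, and over its
own point it is independent of the rest of $\Pi_{j-1}$ and of the new
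points. \prfend

\section{The Criteria}\label{crit}

From now on $j$ is odd, so $E_j=\OO_{\pr5}(e)\otimes\Lambda^p$ with
$e=d-(j+1)/2$. A pattern is a list $(P_i,W_i)$, $1\le i\le b$, with
$W_i\subset\Lambda^p$, and a plain mark has $W_i=\ker\iota_{P_i}$. Say that
a subspace $U$ of $R_e$, or of $K^b$, {\em fits} the pattern if the
evaluation map
$$U\otimes\Lambda^p\longrightarrow\bigoplus_{i=1}^b\Lambda^p/W_i$$
has maximal rank. This is an open condition.

Consider finite sets $Y\subset\mathbb A^5$ which impose independent
conditions on polynomials of degree at most $e$, and lie on no hypersurface
of degree less than $e$. Let $U(Y)\subset R_e$ be the space of degree $e$
parts of the polynomials of degree at most $e$ vanishing on $Y$. Call
$U\subset R_e$ {\em realizable} if it is a limit of spaces $U(Y)$, and use
the same term in fewer variables. The marks see a section only through its
restriction to $H$. Therefore {\em a pattern of weight $c$ is good if there
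are realizable spaces of dimensions $\lfloor c/r\rfloor$ and
$\lceil c/r\rceil$ which fit it.}

Part (b) of the next lemma is the familiar lifting of monomial ideals
(cf.\ \cite{GGR}).

\begin{lem}\label{reallem}
In any number of variables:

{\rm(a)} if $U_1$, of degree $e-1$, and $U_0$, of degree $e$ in the
variables other than $x_1$, are realizable, then so is $U_0\oplus x_1U_1$;

{\rm(b)} every space spanned by monomials is realizable;

{\rm(c)} every space of dimension at most the number of variables is
realizable.

\noindent In five variables we also have:

{\rm(d)} Suppose that $f=2$, $u\le5$, $b\le12$, or that $f=3$, $u\le7$,
$b\le12$, or that $f=4$, $u\le10$, $b\le21$. Then every $u$-dimensional
$\UU\subset K^b$ is the isomorphic image of a realizable $U\subset R_f$
under evaluation at $b$ general points.
\end{lem}
\prf For (a), we may assume $U_i=U(Y_i)$, with $Y_0$ in the hyperplane
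$x_1=0$ and $Y_1$ disjoint from it. Restricting to this hyperplane shows that
$Y_0\cup Y_1$ has the required properties, and that $U(Y_0\cup Y_1)$ is an
extension of $U_0$ by $x_1U_1$. Rescaling $x_1$ gives the direct sum as a
limit. Part (b) follows by induction.

For (c), we may assume that $U$ is spanned by a regular sequence. Extend it
by forms of degree $e+1$ to a maximal regular sequence $f_1,f_2,\ldots$. For
general constants $c_i$, the equations $f_i=c_i$ define a reduced finite set
$X$, and the leading forms of its ideal generate $(f_1,f_2,\ldots)$. Choose a
maximal subset of $X$ imposing independent conditions in degree $e-1$, and
enlarge it to a maximal subset $Y$ doing so in degree $e$. Then $U(Y)=U$.

For $f=2$, part (d) follows from (c). For $f=3,4$, the space $x_1R_{f-1}$
maps onto $K^b$, and the image of $x_2K[x_2,\ldots,x_5]_{f-1}$ has
codimension at most $2$. If $u=10$, the image of $K[x_3,x_4,x_5]_4$ has
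codimension at most $6$. Build a basis of $\UU$ by taking one vector from the
third image if $u=10$, then vectors from the second until $(u-5)_+$ have been
chosen, and the rest from the first. Now apply (c) and (a). \prfend

For the rest of this section $p$ is $2$ or $3$, so $r=10$ and a plain mark
has weight $2p$. Given a basis $e_1,\ldots,e_5$ of $V$, the coordinates of
$\Lambda^p$ are indexed by the $p$-subsets $I$ of $\{1,\ldots,5\}$. The plain
mark at $e_i$ imposes the vanishing of the coordinates with $i\in I$. Thus
plain marks at a basis impose each coordinate exactly $p$ times. For these
five marks, the evaluation map of a general $\UU\subset K^5$ is injective if
$\dim\UU\le p$, and bijective if $\dim\UU=p$.

Let $\zeta$ be a primitive fifth root of unity, acting by
$x_i\mapsto\zeta^ix_i$. The traces on the spaces $R_e$ have generating
function $1/(1-t^5)$. So each nontrivial character of $\mathbb Z/5$ is carried
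by exactly $\mu_e=\lfloor N_e/5\rfloor$ monomials of degree $e$. For
$e=2,\ldots,7$ we have $\mu_e=3,7,14,25,42,66$.

\begin{lem}\label{orbitlem}
Let $\omega=\sum\omega_\chi\in R_e\otimes\Lambda^p$, where $\chi$ runs over
$p$ consecutive residues modulo $5$ and the coefficients of $\omega_\chi$
have character $\chi$. Let $P\in H$ have no zero coordinate. Then $\omega$
satisfies the plain marks on the orbit of $P$ if and only if
$\omega_\chi(P)=0$ for all $\chi$.
\end{lem}
\prf The orbit is a basis of $V$, and the value of $\omega$ at its $i$th
point is $\sum\zeta^{i\chi}\omega_\chi(P)$. In this basis, the conditions on
the $I$th coordinates of the $\omega_\chi(P)$ have the invertible
Vandermonde matrix $(\zeta^{i\chi})_{i\in I}$. \prfend

The next result deals with the marks that are left over.

\begin{lem}\label{abslem}
Fix at most one heavy and at most one light mark, and add $a\ge5$ general
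plain marks. Then a general $\UU\subset K^b$ of any dimension $u$ fits the
resulting pattern.
\end{lem}
\prf To fit means that $\UU\otimes\Lambda^p$ and $\bigoplus W_i$ meet
properly in $K^b\otimes\Lambda^p$. Taking annihilators under
$\Lambda^3\times\Lambda^2\to\Lambda^5$ replaces $\UU$ by $\UU^\perp$,
preserves plain marks, and exchanges heavy and light marks. So we may assume
$p=2$. If $u\le2$, five plain marks already give injectivity, so let $u\ge3$.

Think of $\UU\otimes\Lambda^2$ as the space of linear maps
$\phi:K^u\to\Lambda^2$, evaluated at general vectors $v_i$. The maps
satisfying the heavy and light marks form a space
$$A=(\Lambda^2)^w\oplus W\oplus W',\qquad D=\dim A=10w+10+k-\sigma.$$
Here $W$ is the heavy subspace, of dimension $k\le5$, and $W'$ is the light
subspace, of codimension $\sigma\le3$, at a point $P'$. If a mark is absent,
we take $W=0$ or $W'=\Lambda^2$ respectively. Thus $w\ge2$ if $k=0$, and
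$w\ge1$ otherwise. Let $\kappa$ be the dimension of the subspace of $A$
satisfying the plain marks. We must show that $\kappa\le(D-4a)_+$. We may
assume $\kappa>0$. We may also assume $u\le a$, since for $u=a$ the claim is
surjectivity, which persists for larger $u$.

These subspaces form a vector bundle $B$ over a dense open set of
$(K^u\times H)^a$, so $\dim B=\kappa+a(u+4)$. Take a general point
$(\phi,(v_i,P_i))$ of $B$. Since the $v_i$ span $K^u$, symmetry gives
$\phi(v_i)\ne0$ for all $i$. Also by symmetry, the set
$\{(v,P):\iota_P\phi(v)=0\}$ has the same local dimension $u+\epsilon$ at all
the points $(v_i,P_i)$. If $\Delta$ is the dimension of the image of $B$ in
$A$, then
$$\kappa\le\Delta-(4-\epsilon)a.$$
The kernel of a nonzero $2$-form is a plane in $H$ if the form is
decomposable, and a point otherwise. So $\epsilon\le2$, and we are done if
$\epsilon\le0$. Since $\kappa$ is an integer, it is enough in the remaining
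cases to show
\begin{equation}\label{goal}
\Delta<\tfrac{4-\epsilon}4D+1.
\end{equation}

Suppose $\epsilon=1$. The five quadrics $\phi(v)\wedge\phi(v)$ are not all
zero, and their greatest common divisor vanishes at every $v_i$. It cannot
be linear, so the quadrics are proportional. Hence all the forms $\phi(v)$
have a common kernel point $z$. Suppose instead that $\epsilon=2$. Then all
the $\phi(v)$ are decomposable, so they have either a common linear factor
or a common kernel line $M$. A common factor would vanish at all the $P_i$,
which is impossible. Recall that the forms killed by a point, or by a line,
make up a space of dimension $6$, or $3$, respectively.

Write $\omega\in W$ and $\omega'\in W'$ for the last two components of
$\phi$. For $z\ne P'$, the forms in $W'$ killed by $z$ make up a space of
dimension $6-\sigma$, or of dimension $7-\sigma$ when $z$ lies in a certain
linear space of dimension $\sigma$. For $z=P'$ the dimension is $6$.

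First let $k=0$. If $\epsilon=1$, the last paragraph gives
$\Delta\le6w+10-\sigma$. If $\epsilon=2$, then
$\Delta\le3w+9-\min\{\sigma,1\}$, because the pairs consisting of a line and
a form killed by it make up an irreducible variety of dimension $9$ whose
forms span $\Lambda^2$. Both bounds imply (\ref{goal}), since $w\ge2$.

Now let $k\ge1$. By the case just treated, we may assume $\omega\ne0$. Let
$k_0$ be the dimension of the cone of decomposable forms in $W$. As
$W\subset\bigwedge^2K^4$, we have $k_0\le k$, and $k_0\le k-1$ if $k\ge4$. If
$\epsilon=1$, the pairs $(z,\omega)$ depend on at most
$\max\{k,k_0+2\}\le(3k+11)/4$ parameters. For $z\ne P'$, the form $\omega'$
adds at most $\min\{6,7-\sigma\}\le(27-3\sigma)/4$. For $z=P'$, the two forms
together contribute at most $k+6$. Either way,
$$\Delta\le6w+\tfrac34(k-\sigma)+\tfrac{19}2.$$
If $\epsilon=2$, the triples $(M,\omega,\omega')$ depend on at most $k_0+5$
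parameters. For $\sigma=3$ this drops by one: either $M$ passes through $P'$,
or $\iota_{P'}$ has rank $2$ on the forms killed by $M$, and then these do not
all lie in $W'$. As $k_0\le(k+3)/2$, we get
$$\Delta\le3w+\tfrac12(k-\sigma)+\tfrac{15}2.$$
Both bounds imply (\ref{goal}), since $w\ge1$. \prfend

With a few more plain marks, the heavy subspace may depend on them.

\begin{cor}\label{abscor}
Fix the light mark, the point of the heavy mark, and the dimension of the
heavy subspace. Suppose that this subspace varies in a Grassmannian of
dimension at most $5m$, and add $a\ge5+5m$ general plain marks. Then for
{\em every} choice of the heavy subspace, a general $\UU$ of any dimension
fits the pattern.
\end{cor}
\prf Take the plain points generic. By Lemma \ref{indeplem}, whatever the
heavy subspace is, $a-5m$ of the points remain generic over it. Lemma
\ref{abslem} applies to these. The other points form $m$ bases of $V$, and
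for each basis we add a general $p$-dimensional summand to $\UU$. If
$\dim\UU<pm$, use a subspace of the sum of these summands. \prfend

We can now give the two criteria. Let $c$ be the weight of $\Pi_j$. Write
$a_j=5q+a'$ with $q,a'\ge0$, and let $\Pi'$ be the pattern obtained by
deleting $5q$ plain marks. Its weight is $c'=c-10pq$.

\begin{prop}\label{coordprop}
Suppose that $\Pi_j$ is free and $\lceil c/10\rceil\le p\mu_e$. Suppose that
$\Pi'$ specializes to a pattern at distinct points of a basis, in which each
mark imposes the vanishing of some coordinates. Let $w_I$ be the number of
marks imposing the coordinate $I$. If the numbers $w_I$ differ by at most
$1$, then $\Pi_j$ is good.
\end{prop}
\prf Let $u$ be $\lfloor c/10\rfloor$ or $\lceil c/10\rceil$. Take $U$
spanned by $u$ monomials of characters $1,\ldots,p$, with at least $q$ of
each. Put the deleted marks on $q$ general orbits. By Lemma \ref{orbitlem},
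they cut $U\otimes\Lambda^p$ down to $U'\otimes\Lambda^p$, with
$\dim U'=u-pq$. Now put $\Pi'$ on a general basis. The evaluation map becomes
a direct sum of maps $U'\to K^{w_I}$ of maximal rank, and these are all
injective or all surjective. \prfend

\begin{prop}\label{blockprop}
Suppose either that $\Pi_j$ is free and $a'\ge5$, or that
$a'\ge5+5\lceil\rho_j(g_j-\rho_j)/5\rceil$. Let $b'$ be the number of marks
of $\Pi'$, and suppose that $(f,\lceil c'/10\rceil,b')$ is as in Lemma
\ref{reallem}(d). If $q=0$ and $e=f$, or if $e>f$ and
$q\le\mu_e-\mu_{f+1}$, then $\Pi_j$ is good.
\end{prop}
\prf Let $u'$ be $\lfloor c'/10\rfloor$ or $\lceil c'/10\rceil$. By Lemma
\ref{abslem} or Corollary \ref{abscor}, together with Lemma
\ref{reallem}(d), some realizable $U'\subset R_f$ of dimension $u'$ fits
$\Pi'$. Let $U''$ be spanned by $q$ monomials of degree $e$ of each of the
characters $1,\ldots,p$, all of degree at most $e-f-2$ in $x_5$. The bound on
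$q$ says that there are enough of these. The space $U=x_5^{e-f}U'\oplus U''$
is realizable by Lemma \ref{reallem}(a,b).

Choose $q$ general orbits. By Lemma \ref{orbitlem}, the elements of
$U\otimes\Lambda^p$ satisfying the plain marks on them form the graph of a
linear map $\Psi:x_5^{e-f}U'\otimes\Lambda^p\to U''\otimes\Lambda^p$. Move the
orbits by $\tau:x_5\mapsto tx_5$. This replaces $\Psi$ by
$\tau^{-1}\Psi\tau$. Now $\tau$ acts on the source by powers $t^i$ with
$i\ge e-f$, and on the target by powers with $i\le e-f-1$. So the graph tends
to $x_5^{e-f}U'\otimes\Lambda^p$ as $t\to0$, and for general $t$ the space $U$
fits the whole pattern.

If $\Pi_j$ is free, this finishes the proof. Otherwise fix the light mark and
the heavy point. Consider the positions of the plain marks such that, for
every heavy subspace, some realizable space of dimension $u'+pq$ fits. The
Grassmannian of heavy subspaces is complete. Hence these positions form an
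open set, and a general $t$ above works for all heavy subspaces at once. So
the open set is nonempty, and it contains the general plain marks of
$\Pi_j$. \prfend

\section{Applications}\label{appls}

It remains to check the hypotheses of our criteria, and to deal with the
cases they miss. We first treat $p=1$, then $p=2,3$ in degrees at least $4$,
and finally the two lowest degrees.

\begin{prop}\label{p1prop}
$H^0(\Omega^1_{\pr5}(1+d))$ has interpolation for all $d\ge2$.
\end{prop}
\prf Let $d=2$. There are $70$ sections, and we must show that none but $0$
vanishes at $14$ general points. The sections vanishing on a set $Z$ are the
linear syzygies of $I(Z)_2$. Use coordinates $y_i$, $i\in\mathbb Z/6$, and
let $\xi$ be a primitive cube root of unity. For $l=0,1,2$ put
$$Z_l=\{(\xi^{li}\eta^{5^i})_i:\eta^7=1\},\qquad Z=Z_0\cup Z_1.$$
The quadrics $f_i=y_i^2-y_{i+1}y_{i+2}$ vanish on each $Z_l$. Each character
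of $\mathbb Z/7$ is carried by three quadratic monomials, namely
$y_i^2,y_{i+1}y_{i+2},y_{i+3}y_{i+5}$, or $y_0y_3,y_1y_4,y_2y_5$, and $Z$
imposes two conditions on each triple. So $I(Z)_2$ is spanned by the $f_i$
and one combination $f$ of the last triple, which vanishes nowhere on $Z_2$.
Since $Z_2$ spans $\pr5$, no linear syzygy involves $f$.

Regard $y_kf_i$ as an arrow from $y_i^2y_k$ to $y_{i+1}y_{i+2}y_k$. At most
one arrow leaves each monomial, and the only cycle is the one through the
monomials $y_i^2y_{i+1}$. So $\sum y_{i+1}f_i=0$ is the only linear syzygy.
The corresponding section has zero locus $\{f_0=\cdots=f_5=0\}$. This is
finite in the torus, since $2-t-t^2$ vanishes at no sixth root of unity
other than $1$. Consider the variety of pairs in $\pr{69}\times(\pr5)^{14}$
consisting of a section and $14$ of its zeros. It has a single point over
$Z$, and its dimension there is at most $69$. Hence it does not map onto
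$(\pr5)^{14}$.

For $d\ge3$ we use $\Pi_3$ and induction on $d$. Here $\rho_2=0$ and
$a_2=\lfloor N_d/(d+1)\rfloor\ge8$, so $\Pi_3$ is free. Also
$a_3=\lfloor y\rfloor$, where
$$y=\gamma_1(d-1)-\frac{N_d}{d+1}=\frac{(d+2)(d+3)(d^2-d-5)}{24}>0.$$
Let $u\le\lceil c/5\rceil$. Then $5u\le y+8\le N_{d-1}$, and $u\le1$ if
$d=3$. For a general realizable $U\subset R_{d-2}$ of dimension $u$, the
multiplication map $\iota:U\otimes\Lambda^1\to R_{d-1}$ is therefore
injective. This is trivial for $d=3$, and for $d\ge4$ it is interpolation in
degree $d-2$. After we impose the heavy mark, the plain marks simply evaluate
a space of forms at general points. So $U$ fits $\Pi_3$. \prfend

For $p=2,3$, Table 1 lists the numbers given by (\ref{numbers}) in low
degrees, with the degree $e$ and the weight $c$ of the last pattern.

\begin{center}
\begin{tabular}{cc|l|cc}
$p$&$d$&$(a_1,\rho_1),\ldots,(a_j,\rho_j)$&$e$&$c$\\ \hline
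2&2&$(7,3)$&1&35\\
2&3&$(21,0),(5,1),(1,3)$&1&14\\
2&4&$(46,4),(9,0),(11,4)$&2&50\\
2&5&$(90,0),(15,0),(31,4)$&3&130\\
2&6&$(157,3),(22,0),(67,3),(37,0),(9,1)$&3&45\\
2&7&$(256,4),(31,3),(125,1),(53,3),(35,1)$&4&150\\
2&8&$(396,0),(44,0),(212,4),(75,3),(81,1)$&5&334\\
2&9&$(585,0),(58,2),(337,0),(102,2),(153,4)$&6&620\\ \hline
3&2&$(6,0)$&1&36\\
3&4&$(40,0),(6,4),(10,2)$&2&70\\
3&5&$(78,3),(11,0),(28,3)$&3&175\\
3&6&$(140,0),(17,3),(60,3),(28,3),(10,3)$&3&70\\
3&7&$(231,0),(25,4),(114,0)$&5&686\\
3&8&$(360,0),(36,0),(195,0)$&6&1170\\
3&9&$(536,1),(48,0),(311,1)$&7&1875
\end{tabular}

\smallskip Table 1
\end{center}

\begin{prop}\label{highprop}
$H^0(\Omega^p_{\pr5}(p+d))$ has interpolation for $p=2,3$ and $d\ge4$.
\end{prop}
\prf First let $d\ge10$. We use $\Pi_7$, so $e=d-4$. Put
$y_i=s_i/g_i-s_{i-1}/g_{i-1}$, so that $y_i-2<a_i\le y_i$. Starting from
$y_0=0$ and $y_1=\gamma_p(d)$, we have
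$$y_{2i+2}=y_{2i}+\gamma_{p-1}(d-i)-\gamma_p(d-i),\qquad
y_{2i+3}=y_{2i+1}+\gamma_p(d-i-1)-\gamma_{p-1}(d-i).$$
The even terms increase from $y_2=\gamma_p(d)/(d+p-1)>2$. The odd terms
decrease to $y_7$, which is given as follows.
$$\begin{array}{c|c|c}
p&24\,y_7&24\,(N_e-y_7)\\ \hline
2&d^4-7d^3-11d^2-3d+10&d^3+22d^2-3d-10\\
3&d^4-8d^3-d^2+8d-10&2d^3+12d^2-14d+10
\end{array}$$
Thus $y_7>78$ and $N_e-y_7>127$, and in particular all $a_i$ are positive.
Choose $15\le a'\le19$ if $p=2$, and $10\le a'\le14$ if $p=3$. Then
$c'\le98$, $b'\le21$, and $5q<N_e-137<5(\mu_e-\mu_5)$. So Proposition
\ref{blockprop} applies with $f=4$.

Now let $4\le d\le9$, and use Table 1. By Lemma \ref{freelem}, the last
pattern is free except possibly for $(p,d)=(2,7)$. Proposition
\ref{blockprop} applies to $(2,4)$, $(2,7)$ and $(3,6)$, with $(a',q,f)$
equal to $(11,0,2)$, $(10,5,2)$ and $(10,0,3)$ respectively.

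Proposition \ref{coordprop} applies to the cases in Table 2. Put the $a'$
plain marks at $e_1,\ldots,e_{a'}$ and the heavy mark at $e_5$. Put the light
mark at $e_4$, or at $e_5$ if there is no heavy mark. The table shows the
coordinates which these two marks impose. Each mark shown corresponds to a
Borel fixed subspace of some $\bigwedge^lK^4$, never of dimension $3$ when
$l=2$. It is therefore a specialization of any mark of the same kind and
weight.

\begin{center}
\begin{tabular}{cc|c|l|l|c}
$p$&$d$&$a'$&heavy mark&light mark&$w_I$\\ \hline
2&6&4&all but $12$&none&$2,3$\\
2&8&1&all but $12$&$34$&$1,2$\\
2&9&3&$15,25,35,45,24,34$&$14,45$&$2$\\
3&4&0&all but $124,134$&$124,134$&$1$\\
3&5&3&all but $123,134,234$&none&$2,3$\\
3&7&4&none&$125,135$&$2,3$\\
3&8&0&none&none&$0$\\
3&9&1&all but $123$&none&$1,2$
\end{tabular}

\smallskip Table 2
\end{center}

This leaves $(p,d)=(2,5)$, where we need a space of $13$ cubics. Take $q=5$,
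so that $\Pi'$ has seven marks and weight $30$. Let $U_0$ be spanned by the
cubic monomials of character $0$:
$$x_5^3,\quad x_1^2x_3,\quad x_3^2x_4,\quad x_4^2x_2,\quad x_2^2x_1,\quad
x_1x_4x_5,\quad x_2x_3x_5.$$
Let $U_1$ be spanned by the images of the first six under
$x_i\mapsto x_{i+2}$; these have character $1$. Take general
$f_1,f_2\in U_0$ and $f_3\in U_1$. At seven general points, the values of
$f_1$ and $f_2$ are arbitrary and those of $f_3$ are nonzero. Rescaling the
coordinates of $K^7$ does not affect fitting, so
$\langle f_1,f_2,f_3\rangle$ fits $\Pi'$ by Lemma \ref{abslem}.

Each of $U_0$ and $U_1$ defines a map with finite fibers on the torus of $H$.
By Bertini's theorem, the $f_i$ cut out an integral curve in the torus.
Neither system vanishes on a coordinate plane, and there is no coordinate
line on which both vanish. So the $f_i$ have only finitely many common zeros
outside the torus. They therefore define an integral complete intersection
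curve, and they span the cubics containing it. Put the deleted marks on the
orbits of five general points of this curve. By Lemma \ref{orbitlem}, these
cut $(U_0\oplus U_1)\otimes\Lambda^2$ down to
$\langle f_1,f_2,f_3\rangle\otimes\Lambda^2$. Hence the monomial space
$U_0\oplus U_1$ fits $\Pi_3$. \prfend

\begin{prop}\label{lowprop}
$H^0(\Omega^p_{\pr5}(p+d))$ has interpolation for $p=2,3$ and $d=2,3$.
\end{prop}
\prf In the first three cases $e=1$, and every space of linear forms is
realizable.

{\em The case $p=3$, $d=2$.} There are six plain marks. After rescaling
coordinates, a general subspace of $K^6$ of dimension $3$ or $4$ lies in the
image of $R_1$. So Lemma \ref{abslem} applies.

{\em The case $p=2$, $d=2$.} There are seven plain marks and a heavy mark
$(P,W)$. Let $U\subset R_1$ be general of dimension $3$, with zero locus the
line $M$. We claim that the plain marks cut $U\otimes\Lambda^2$ down to
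dimension $2$. The kernel of $\iota$ on $U\otimes\Lambda^2$ is
$\iota(\bigwedge^3U)$, of dimension $1$. So it is enough to show that the
quadrics of $H$ containing $M$ and the seven points have at most one linear
syzygy.

Specialize four of the points to general points of a hyperplane $x=0$
containing $M$, and take them as its coordinate points. Suppose that
$\sum x_iq_i=0$ is a syzygy in this hyperplane. The $q_i$ are squarefree, so
$q_i$ does not involve $x_i$. Thus $q_i$ contains the plane spanned by $M$
and the $i$th point. The residual plane would contain all four points, so
$q_i=0$. Now let $\ell_1=\ell_2=0$ be the plane of the other three points. By
what we have shown, any linear syzygy on $H$ has the form
$xq+m_1(x\ell_1)+m_2(x\ell_2)=0$. The restriction of $q$ to $x=0$ then
contains two skew lines and four general points, so it is zero. Only the
obvious syzygy between $x\ell_1$ and $x\ell_2$ remains, proving the claim.

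As $P$ is general, an element of this $2$-dimensional space which satisfies
the heavy mark must lie in $\iota(\bigwedge^3U)$. But
$\iota_P(\bigwedge^3U)\not\subset W$ for general $U$, since these lines span
$\ker\iota_P$. This gives injectivity in dimension $3$. For surjectivity in
dimension $4$, take $M$ through $P$ and adjoin to $U$ a form not vanishing at
$P$.

{\em The case $p=2$, $d=3$.} There is a plain mark at $P$, a light mark at
$P'$ and a heavy mark $(P'',W)$. The light mark says that
$\iota_{P'}\omega$ is a multiple of a given linear form, which does not
vanish at the general point $P$. So a constant form satisfies the first two
marks exactly when it is killed by $P$ and $P'$. These are $7$ conditions on
$\Lambda^2$, which gives surjectivity for $\dim U=2$.

For $\dim U=1$ we must show that $W$ does not contain the form killed by $P$,
$P'$ and $P''$. But $W$ consists of the values at $P''$ of the sections of
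$G^2(2)$ vanishing at seven general points, two of which are $P$ and $P'$. By
symmetry, $W$ would contain the corresponding form for every pair of these
points. Such forms span a space of dimension $6$, whereas $\dim W=3$.

{\em The case $p=3$, $d=3$.} Here we use a different degeneration. There are
$280$ sections, to be killed by $28$ points. Let $Y\subset\mathbb A^5$
consist of $0$, the five coordinate vectors and their sum. Then
$U(Y)\subset R_2$ is the kernel of the nondegenerate operator
$\sum\partial_i^2-(\sum\partial_i)^2$, which defines an inner product on $V$.
The sections vanishing on $Y$ form a space $A_0\oplus A_1$, where
$A_0=x_0I(Y)_2\otimes\Lambda^3$ and $A_1$ restricts isomorphically to
$H^0(G^3(3))$. Evaluate $\alpha_0+t\alpha_1$ at $21$ points
$(t\epsilon_i,P_i)$, with $\epsilon_i$ and $P_i$ general, divide by $t$, and
let $t\to0$. We obtain the equations
$$\theta(P_i)+\epsilon_i\eta(P_i)=0,\qquad
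\theta\in H^0(G^3(3)),\quad \eta\in U(Y)\otimes\Lambda^3,$$
and we must show that they have only the zero solution.

Contracting with $P_i$ shows that $\iota\eta\in H^0(G^2(3))$ vanishes at $21$
general points. As $h^0(G^2(3))=6\cdot21$, we get $\iota\eta=0$. Identify
$\Lambda^3$ with $\bigwedge^2V$. Then $\theta=x\wedge Q(x)$ for a quadratic
map $Q:V\to V$, and $\eta=x\wedge Cx$ for a linear map $C$. The condition
$\eta\in U(Y)\otimes\Lambda^3$ says that $C$ is self-adjoint. It remains to
show that the conditions
$$Q(P_i)+\epsilon_iCP_i\in\langle P_i\rangle$$
force $\theta=0$ and make $C$ scalar. For this we may specialize the $P_i$
and $\epsilon_i$ arbitrarily.

Take a general basis $e_1,\ldots,e_5$, with coordinates $x_i$, and let
$V_k=\langle e_1,\ldots,e_k\rangle$. Use the fifteen points $e_i$ and
$e_i+e_k$ with $\epsilon=0$. Modulo multiples of $x$, they force
$Q=\sum_{i<k}c_{ik}x_ix_k(e_i+e_k)$, which preserves each $V_k$. With
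$\epsilon=1$, use $e_5$ and a general point $v_k$ of each $V_k$. Then
$Cv_k\in V_k$ for all $k$. So $C$ preserves the flag, and is diagonal in an
orthogonal basis adapted to it. The eigenvector $e_5$ has no zero coordinate
in that basis, so $C$ is scalar.

Hence $Q(v_k)=\lambda_kv_k$. Suppose inductively that $c_{il}=0$ for $l<k$.
At $v_k$ we then have $c_{ik}x_k=\lambda_k$ for $i<k$, and
$\lambda_k(x_1+\cdots+x_{k-1})=\lambda_kx_k$. So $\lambda_k=0$ and
$c_{ik}=0$, as required. \prfend

\noindent{\em Proof of Theorem \ref{mainthm}.}
The space $H^0(\Omega^p_{\pr5}(p+d))$ has interpolation for every $p$. This
is trivial for $p=0,5$, it is the theorem of \cite{La2} for $p=4$, and it
follows from Propositions \ref{p1prop}, \ref{highprop} and \ref{lowprop} for
$p=1,2,3$. By Bott's formula, the sections vanishing on $Z$ thus form a space
of dimension $(b_p)_+$. These sections are the Koszul cycles in
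$\bigwedge^pS_1\otimes I(Z)_d$. There are no boundaries, since
$I(Z)_{d-1}=0$. Hence $\dim\mathrm{Tor}_p(I(Z),K)_{d+p}=(b_p)_+$.

The ideal $I(Z)$ is $(d+1)$-regular, so $F_p$ is generated in degrees $d+p$
and $d+p+1$. The Hilbert function of $Z$ now gives
$$\dim\mathrm{Tor}_p(I(Z),K)_{d+p}-\dim\mathrm{Tor}_{p-1}(I(Z),K)_{d+p}=b_p,$$
which determines the other strand. \prfend

\begin{example}\rm
For $84$ general points of $\pr5$ we have $d=4$ and
$(b_0,\ldots,b_5)=(42,84,0,-120,-105,-28)$. The resolution is therefore pure:
$$0\to S(-9)^{28}\to S(-8)^{105}\to S(-7)^{120}\to S(-5)^{84}\to
S(-4)^{42}\to I(Z)\to0.$$
\end{example}

\begin{remark}\rm
More generally, let $d\ge2$ and $1\le p\le4$, and consider the five shifts
obtained by omitting $d+p$ from $d,d+1,\ldots,d+5$. Suppose that a
Cohen--Macaulay quotient of a polynomial ring has codimension $5$ and a pure
resolution with these shifts. By \cite{HM}, its multiplicity is the product
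of the shifts divided by $120$, so this number must be an integer. Theorem
\ref{mainthm} shows that there is no other obstruction: if the number is an
integer $s$, then $s$ general points of $\pr5$ have such a resolution.
\end{remark}

\end{document}
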